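\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\af}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Busemann functions and horofunctions]
{Busemann functions and horofunctions for the zero energy N-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
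\subjclass[2020]{70F10, 37J51, 70H20}
\keywords{Central configuration, free time minimizer, Busemann function,
horofunction}

\begin{abstract}
Percino and S\'anchez-Morgado proved that the calibrating curves of the
Busemann function of a minimal homothetic motion are asymptotic to that
motion. For $N$ bodies in $\R^d$ with $d\ge N-1$ we prove this for every
free time minimizer and all masses, and we give a version for every
horofunction. We show that the statement is false for four bodies in the
plane. For three bodies in the plane, with masses in the spiraling range,
we find all the horofunctions. They form a $3$-sphere, in which the
Busemann functions form two circles.
\end{abstract}
\maketitle

\section{Introduction}

Let $m_1,\dots,m_N$ be positive masses in $\R^d$, $d\ge2$, and let $X$ be
the space of configurations $x=(r_1,\dots,r_N)$ with $\sum m_ir_i=0$.
Norms and gradients refer to $\|x\|^2=\sum m_i|r_i|^2$. With
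$r_{ij}=|r_i-r_j|$, the potential and the action are
\[U(x)=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad
A(\ga)=\int\Bigl(\frac12\|\dot\ga\|^2+U(\ga)\Bigr)dt .\]
The action potential $\phi(x,y)$ is the infimum of $A$ over the absolutely
continuous curves from $x$ to $y$, of any duration.

\begin{definition}
A curve $\ga$ is a (free time) \emph{minimizer} if
$A(\ga|_{[s,t]})=\phi(\ga(s),\ga(t))$ for all $s<t$. A \emph{ray} is a
minimizer defined on $[0,\infty)$. A function $u$ is \emph{dominated} if
$u(y)-u(x)\le\phi(x,y)$ for all $x,y$. A \emph{calibrating curve} of $u$
is a curve $\af:[0,\infty)\to X$ with
$u(\af(t))-u(\af(0))=A(\af|_{[0,t]})$ for all $t$. A dominated function
with a calibrating curve starting at each point is a \emph{weak KAM
solution}.
\end{definition}

Weak KAM solutions satisfy $\|Du\|^2=2U$ in the viscosity sense
\cite{PS,MV2}. (With the usual sign convention, this is a statement about
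$-u$.) Their calibrating curves are rays.

\begin{definition}
Let $h_p(x)=\phi(0,p)-\phi(x,p)$. A \emph{horofunction} is a locally
uniform limit of functions $h_{p_n}$ with $\|p_n\|\to\infty$. It has
\emph{direction} $p\ne0$ if $p_n/\|p_n\|\to p/\|p\|$. The \emph{Busemann
function} of a ray $\ga$ is the horofunction
$u_\ga=\lim_{t\to\infty}h_{\ga(t)}$.
\end{definition}

Fixing the center of mass loses nothing about Busemann functions, since
rays have constant center of mass \cite{DM} and weak KAM solutions are
translation invariant \cite{M2}.

We always scale a central configuration $a$ so that
$\nabla U(a)=-\frac29a$. Then $\ga_a(t)=t^{2/3}a$ is a homothetic motion
of zero energy. When it is a ray we write $u_a$ for its Busemann function.
This is the case if $a$ is \emph{minimal}, that is, if it has the least
value of $U$ among central configurations \cite{DM}. Every ray $\ga$ has a
\emph{limit shape} $\lim_{t\to\infty}t^{-2/3}\ga(t)$, which is a central
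configuration (\cite{DM,WY}, or Proposition \ref{shape} below).

Following Maderna and Venturelli \cite{MV1}, Percino and
S\'anchez-Morgado \cite{PS} proved that for minimal $a$ the function $u_a$
is a viscosity solution, and that from each configuration there starts a
calibrating curve with limit shape $a$. Our main result examines this
conclusion with no hypothesis on the ray.

\begin{theorem}\label{main}
Let $\ga$ be any ray, with limit shape $a$. Then $u_\ga$ is a weak KAM
solution. Let $\af$ be any of its calibrating curves, with limit shape $b$.
\begin{enumerate}[(a)]
\item Either $b=a$ or $U(b)<U(a)$.
\item If $d\ge N-1$ then $b=a$, that is,
$\|\af(t)-\ga(t)\|=o(t^{2/3})$.
\item Item (b) fails for $d=2$, $N=4$. There is $m\in(0,19]$ such that,
for the masses $1,1,1,m$ and the equilateral triangle $a$ with $m$ at its
center, $\ga_a$ is a ray and there is a configuration from which no
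calibrating curve of $u_a$ has limit shape $a$.
\end{enumerate}
\end{theorem}

Item (a) contains the theorem of \cite{PS}. Item (b) is deduced from a
result in which the point $\ga(t)$ is replaced by an arbitrary divergent
sequence.

\begin{theorem}\label{horo}
Let $d\ge N-1$. For all masses the following holds.
\begin{enumerate}[(a)]
\item The limit shapes of the calibrating curves of a horofunction are all
congruent.
\item If the bodies of $p$ are affinely independent, there is a regular
simplex $a(p)$ such that $h_{p_n}\to u_{a(p)}$ whenever
$\|p_n\|\to\infty$ and $p_n/\|p_n\|\to p/\|p\|$.
\end{enumerate}
\end{theorem}

So the functions of \cite{PS} are the only horofunctions in an open dense
set of directions. In the planar three-body problem we can treat the other
directions too. There the minimal configurations form two circles $C_+$
and $C_-$ of equilateral triangles, one for each orientation. The masses
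are in the \emph{spiraling range} of Moeckel, Montgomery and
S\'anchez-Morgado \cite{MMS} if the three Euler rest points of the McGehee
flow have nonreal eigenvalues. This holds for equal masses, and fails only
when one mass is much larger than the other two.

\begin{theorem}\label{sphere}
Let $N=3$, $d=2$, and let $\Sigma$ be the set of functions
\[\max(u_{a_+}+c_+,\,u_{a_-}+c_-),\qquad a_\pm\in C_\pm,\quad
c_\pm\in[-\infty,0],\quad\max(c_+,c_-)=0 .\]
Then $\Sigma$ is homeomorphic to $S^3$. It is the set of all horofunctions
if and only if the masses are in the spiraling range. In that case the
Busemann functions are exactly the $u_a$ with $a\in C_+\cup C_-$.
\end{theorem}

Two questions are not settled here. We do not know for which other pairs
$(N,d)$ with $d\le N-2$ Theorem \ref{main}(b) fails, and we do not describe
all the horofunctions outside the spiraling range.

The closest earlier results concern minimal limit shapes. Rays with such a
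shape are studied in \cite{MMS,PT,BPT}, and Yang and Zhang \cite{YZ} prove
that they are unique from almost every configuration. Central
configurations for which $\ga_a$ is a ray are studied in \cite{M3}. At
positive energy, horofunctions were used in \cite{MV2}, and the Busemann
function of a given hyperbolic limit shape is unique by \cite{MV3}.

We borrow three tools. Lemma \ref{trap} is the \L ojasiewicz argument of
Haraux and Jendoubi \cite{HJ}, applied to the $N$-body problem in
\cite{WY}. Lemma \ref{lift} is a standard property of the Bures distance
\cite{BJL}. The weighted functional behind Theorem \ref{main}(c), and the
way compactness is recovered for it, come from the theory of travelling
fronts \cite{LMN}. A threshold phenomenon of the same kind was found for
anisotropic Kepler problems in \cite{BTV}.

\section{Preliminaries}

We use the following two theorems.

\begin{known}[\cite{M1,DM}]\label{A}
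The function $\phi$ is a distance on $X$. It satisfies
$\phi(\lam x,\lam y)=\lam^{1/2}\phi(x,y)$ for $\lam>0$, and
$\phi(x,y)\le\eta\|x-y\|^{1/2}$ for a constant $\eta$. Any two distinct
configurations are joined by a minimizer, and minimizers have zero energy.
\end{known}

\begin{known}[\cite{Mar,Ch,FT}]\label{B}
A minimizer has no collision at interior times, and so solves Newton's
equations there.
\end{known}

In particular, two minimizers that agree on an interval agree wherever
both are defined. If $\si$ is a minimizer, so is
$\si^\lam(t)=\lam^{-2/3}\si(\lam t)$.

\begin{lemma}\label{compact}
Let $\si_n$ be minimizers starting at time $0$, with durations
$T_n\to T\in(0,\infty]$ and with $\si_n(0)$ convergent. A subsequence
converges to a minimizer, locally uniformly on $[0,T)$ and in $C^1_{loc}$
on $(0,T)$. If $T<\infty$, the final points converge as well.
\end{lemma}
\begin{proof}
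For a minimizer $\si$ and $\ell=\|\si(t)-\si(s)\|$, the Cauchy--Schwarz
inequality and Theorem \ref{A} give $\ell^2\le2|t-s|\eta\ell^{1/2}$. Hence
\begin{equation}\label{holder}
\|\si(t)-\si(s)\|\le(2\eta|t-s|)^{2/3},
\end{equation}
and Ascoli's theorem applies. The limit is a minimizer because $A$ is lower
semicontinuous and $\phi$ is continuous. By Theorem \ref{B} the
accelerations converge locally uniformly on $(0,T)$.
\end{proof}

Since $U(x)\ge c/\|x\|$, \eqref{holder} also gives
$A(\si|_{[0,T]})\ge cT/(\|\si(0)\|+T^{2/3})$. Thus rays tend to infinity,
and minimizers whose endpoints converge to two distinct points have
durations bounded away from $0$ and $\infty$.

For a ray $\ga$, the quantity $A(\ga|_{[0,t]})-\phi(x,\ga(t))$ is
nondecreasing in $t$ and at most $\phi(x,\ga(0))$. Call its limit
$v_\ga(x)$. Then $u_\ga=v_\ga-v_\ga(0)$ is well defined, and $\ga$
calibrates it.

The \emph{profile} of a curve $\si$ is $y(\tau)=e^{-2\tau/3}\si(e^\tau)$.
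The profile of $\si^\lam$ is $y(\cdot+\log\lam)$. Put
\[W(y)=U(y)+\tfrac19\|y\|^2 .\]
The critical points of $W$ are the central configurations, and
$W=\frac32U$ at these points. The minima of $W$ are the minimal
configurations. A direct computation gives
\begin{equation}\label{action}
A(\si|_{[e^s,e^{s'}]})=\int_s^{s'}e^{\tau/3}
\Bigl(\frac12\|y'\|^2+W(y)\Bigr)d\tau
+\Bigl[\frac13e^{\tau/3}\|y\|^2\Bigr]_s^{s'} .
\end{equation}
Newton's equations become
\begin{equation}\label{ode}
y''+\tfrac13y'=\nabla W(y).
\end{equation}
Along solutions, $E=W(y)-\frac12\|y'\|^2$ satisfies $E'=\frac13\|y'\|^2$.

\begin{lemma}\label{trap}
Let $y_n:[s_n,s_n']\to X$ solve \eqref{ode}, and let $a,b$ be central
configurations.
\begin{enumerate}[(a)]
\item If the variation of $E$ along $y_n$ tends to $0$, and the value of
$(y_n,y_n')$ at one endpoint tends to $(a,0)$, then $\sup\|y_n-a\|\to0$.
\item If $(y_n,y_n')(s_n)\to(b,0)$ and $(y_n,y_n')(s_n')\to(a,0)$, then
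$b=a$ or $U(b)<U(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (b) follows from (a), since $E$ is nondecreasing. To prove (a), let
$B$ be an arbitrarily small closed ball around $a$, on which \L ojasiewicz's
inequality $|W-W(a)|^\te\le C\|\nabla W\|$ holds with $\te\in[\frac12,1)$.
Let $I_n$ be the largest interval containing the given endpoint on which
$y_n\in B$.

On $I_n$ we have $E\to W(a)$ uniformly, so $y_n'$ and $y_n''$ are bounded.
Then $|(\|y_n'\|^3)'|\le CE'$, and so $y_n'\to0$ uniformly on $I_n$. Hence
\[H=E-W(a)+\delta\langle\nabla W(y_n),y_n'\rangle\]
tends to $0$ uniformly on $I_n$. For a small fixed $\delta>0$, equation
\eqref{ode} and \L ojasiewicz's inequality give
\[H'\ge c\,(\|y_n'\|+\|\nabla W(y_n)\|)^2,\qquad
|H|^\te\le C(\|y_n'\|+\|\nabla W(y_n)\|).\]
Thus $\|y_n'\|\le C|H|^{-\te}H'$ where $H\ne0$. The zeros of $H$ form an
interval, in whose interior $y_n'=0$. Therefore
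$\int_{I_n}\|y_n'\|\le C\sup|H|^{1-\te}\to0$, and $I_n=[s_n,s_n']$ for
large $n$.
\end{proof}

\begin{proposition}\label{shape}
The profile of a ray satisfies $(y,y')\to(a,0)$ as $\tau\to\infty$, where
$a$ is a central configuration and $\ga_a$ is a ray. The same holds as
$\tau\to-\infty$ for a minimizer starting at $0$.
\end{proposition}
\begin{proof}
Call the curve $\si$. By Lemma \ref{compact}, $\si^{\lam_n}$ converges to
a ray for some $\lam_n\to\infty$, respectively $\lam_n\to0$. As $E$ is
monotone along $y$, it is constant along the profile of this ray. So that
profile is a constant $a$. Lemma \ref{trap}(a) gives $y\to a$, and then
$\|y'\|^2=2(W-E)\to0$.
\end{proof}

In the second case we call $a$ the \emph{initial shape}. For $p\ne0$ let
$K(p)$ be the set of initial shapes of minimizers from $0$ to $p$. If
$\ga_a$ is a ray then $K(a)=\{a\}$. Indeed, a minimizer from $0$ to $a$
followed by $\ga_a|_{[1,\infty)}$ is a ray, so it is $\ga_a$.

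As in \cite{AC}, choose an orthonormal basis of
$\{\xi\in\R^N:\sum m_i\xi_i=0\}$ for the mass product. This identifies $X$
with the $d\times(N-1)$ matrices, with the Frobenius norm. The Gram matrix
$x^Tx$ and the mutual distances determine each other. The rank of $x$ is
$N-1$ exactly when the bodies are affinely independent. We have
$\nabla U(x)=-xS(x)$, where $S(x)$ is the symmetric matrix of the form
$\sum_{i<j}m_im_j(\xi_i-\xi_j)^2/r_{ij}^3$.

For a central configuration $a$, let $\mu(a)$ be the largest eigenvalue of
$\frac92S(a)$. Since $1/r$ is a convex function of $r^2$,
\begin{equation}\label{tangent}
W(a+z)-W(a)\ge\tfrac19\|z\|^2-\tfrac12\langle zS(a),z\rangle
\ge\tfrac19(1-\mu(a))\|z\|^2 .
\end{equation}
The spiraling range is the set of masses for which $\mu>9/8$ at every Euler
configuration. (The parameter $\nu$ of \cite{MMS} is $\mu-1$.)

\begin{lemma}\label{lift}
Let $d\ge N-1$, and let $k$ be an $H^1$ curve of centered configurations in
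a Euclidean space of any dimension. There is a curve in $X$ with the same
mutual distances as $k$ at all times and with action at most $A(k)$.
\end{lemma}
\begin{proof}
Let $y=PB$ and $\tilde y=\tilde P\tilde B$ be polar decompositions of two
such configurations, with $B=(y^Ty)^{1/2}$. Then
$\langle y,\tilde y\rangle=\tr(BP^T\tilde P\tilde B)$. The contraction
$P^T\tilde P$ is a convex combination of orthogonal matrices. So
$\|B-R\tilde B\|\le\|y-\tilde y\|$ for some $R\in O(N-1)$.

Given a partition $(t_j)$, we can therefore choose inductively $x_j\in X$
congruent to $k(t_j)$ with $\|x_{j+1}-x_j\|\le\|k(t_{j+1})-k(t_j)\|$. The
polygonal curve through the $x_j$ has no more kinetic action than $k$. Let
the mesh tend to $0$ and take a weak limit in $H^1$.
\end{proof}

Let $\cH$ be the space of curves $z:\R\to X$ with $w=e^{\tau/6}z\in
H^1(\R)$. For a central configuration $a$ and $z\in\cH$ define
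\begin{align}
J_a(z)&=\int_\R e^{\tau/3}\Bigl(\frac12\|z'\|^2+W(a+z)-W(a)\Bigr)d\tau
\notag\\
&=\int_\R\Bigl(\frac12\|w'\|^2+e^{\tau/3}V_a(z)\Bigr)d\tau,\label{J}
\end{align}
where $V_a(z)=W(a+z)-W(a)+\frac1{72}\|z\|^2$.

\begin{proposition}\label{hardy}
The motion $\ga_a$ is a ray if and only if $J_a\ge0$ on $\cH$, and it is
enough to test curves $z$ that vanish for large $\tau$. In that case, if
$J_a(z)=0$, the curve with profile $a+z$ starts at $0$ and calibrates
$u_a$. If $\mu(a)\le9/8$, then $\ga_a$ is a ray.
\end{proposition}
\begin{proof}
If $z\in\cH$ vanishes for $\tau\ge\log T$, the curve $x$ with profile $a+z$
joins $0$ to $\ga_a(T)$ in time $T$. By \eqref{action},
\begin{equation}\label{excess}
A(x|_{[0,T]})=A(\ga_a|_{[0,T]})+J_a(z).
\end{equation}
For a general $z\in\cH$, let $z_T$ be $z$ cut off linearly on
$[\log T-1,\log T]$. Then $J_a(z_T)\to J_a(z)$, because
$W(a+z)-W(a)=O(\|z\|^2)$ near $z=0$. So $J_a\ge0$ if $\ga_a$ is a ray. If
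moreover $J_a(z)=0$, then \eqref{excess} for $z_T$ gives
\[A(x|_{[0,t]})+\phi(x(t),\ga_a(T))\le\phi(0,\ga_a(T))+o(1)
\quad(T\to\infty).\]
Hence $u_a(x(t))\ge A(x|_{[0,t]})$, and $x$ calibrates $u_a$.

Suppose that $\ga_a$ is not a ray. By scaling,
$\phi(0,a)<A(\ga_a|_{[0,1]})$. Follow a minimizer from $0$ to $a$ by
$\ga_a|_{[1,T]}$, reparametrized linearly so that the total time is $T$.
As $\ga_a$ has zero energy, this multiplies the action of the second piece
by $\frac12(\te+\te^{-1})$ with $\te=1+O(1/T)$, a change of $O(T^{-5/3})$.
For large $T$, \eqref{excess} gives a curve $z$ with $J_a(z)<0$.

Finally, if $\mu(a)\le9/8$ then $V_a\ge0$ by \eqref{tangent}.
\end{proof}

\section{Proof of the results}

\subsection{Calibrating curves in any dimension}

\begin{proposition}\label{alt}
Let $h=\lim h_{p_n}$ be a horofunction. Then $h$ is a weak KAM solution.
Let $\af$ be a calibrating curve of $h$, with limit shape $b$.
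\begin{enumerate}[(a)]
\item Any minimizers $\si_n$ from $\af(1)$ to $p_n$ converge to
$\af(1+\cdot)$.
\item If $h$ has direction $p$, there is $a\in K(p)$ such that $b=a$ or
$U(b)<U(a)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The functions $h_{p_n}$ are dominated, hence so is $h$. If $\si_n$ is a
minimizer from $x$ to $p_n$, then
$h_{p_n}(\si_n(t))-h_{p_n}(x)=\phi(x,\si_n(t))$. The durations tend to
infinity by \eqref{holder}. So the $\si_n$ have limit curves, and these
calibrate $h$. If $x=\af(1)$, then $\af|_{[0,1]}$ followed by such a limit
calibrates $h$, so it is a ray and coincides with $\af$. This proves (a).

Let $\lam_n=(\|p_n\|/\|p\|)^{3/2}$. The endpoints of $\si_n^{\lam_n}$ tend
to $0$ and $p$. Along a subsequence, these curves converge to a minimizer
$\be$ from $0$ to $p$. Let $a$ be its initial shape, and let $y_n$ be the
profile of $\si_n$. In $C^1_{loc}$, the curves $y_n$ converge to the
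profile of $\af(1+\cdot)$, and the curves $y_n(\cdot+\log\lam_n)$ converge
to the profile of $\be$. If $k_n\to\infty$ slowly enough, then
$2k_n<\log\lam_n$ and
\[(y_n,y_n')(k_n)\to(b,0),\qquad(y_n,y_n')(\log\lam_n-k_n)\to(a,0).\]
Now apply Lemma \ref{trap}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The horofunction $u_\ga$ has direction $a$. By Proposition \ref{shape},
$\ga_a$ is a ray, so $K(a)=\{a\}$. Apply Proposition \ref{alt}.
\end{proof}

The decay estimate in the next proof, and the idea of switching between two
rays at a vanishing cost, are also found in \cite{YZ}.

\begin{lemma}\label{minimal}
If a ray $\af$ has a minimal limit shape $a$, then $u_\af=u_a$. If all the
calibrating curves of a weak KAM solution $u$ have limit shapes in a set
$K$ of minimal configurations, then
\[u=\max_{a\in K}(u_a+c_a),\qquad c_a=\inf(u-u_a)\in[-\infty,\infty).\]
\end{lemma}
\begin{proof}
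Let $y$ be the profile of $\af$ and $D=W(a)-E\ge0$. Since $W\ge W(a)$, we
have $D\le\frac12\|y'\|^2$, so $D'\le-\frac23D$. Hence
$\int_\tau^\infty\|y'\|^2=3D(\tau)=O(e^{-2\tau/3})$. The Cauchy--Schwarz
inequality on unit intervals gives $\|y(\tau)-a\|=O(e^{-\tau/3})$.

Let $t=e^s$. Consider the two curves whose profiles are affine on
$[s,s+1]$ and go from $y(s)$ to $a$ and from $a$ to $y(s+1)$. Compare the
sum of their actions with the sum for $\af$ and $\ga_a$, using
\eqref{action}. The boundary terms cancel and $W\ge W(a)$, so
\[\phi(\af(t),\ga_a(et))+\phi(\ga_a(t),\af(et))
\le A(\af|_{[t,et]})+A(\ga_a|_{[t,et]})+O(t^{-1/3}).\]
Add $\phi(x,\af(t))+\phi(x',\ga_a(t))$ to both sides, use the triangle
inequality, and let $t\to\infty$. We get
$v_\af(x)+v_{\ga_a}(x')\le v_{\ga_a}(x)+v_\af(x')$ for all $x,x'$. So
$v_\af-v_{\ga_a}$ is constant, and $u_\af=u_a$.

If $\af$ calibrates $u$, then
$u(x)\ge u(\af(t))-\phi(x,\af(t))\to u(\af(0))+v_\af(x)$. As
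$v_\af(\af(0))=0$, the function $u-u_\af$ attains its minimum at $\af(0)$.
This gives the second assertion.
\end{proof}

\subsection{The case $d\ge N-1$}

We show that two almost minimizing curves from $0$ to the same point have
nearly the same mutual distances. For $\te,\te'>0$ with $\te^2+\te'^2=2$,
put
\[\Delta_\te(r,s)=\frac{\te^3}{2r}+\frac{\te'^3}{2s}
-\Bigl(\frac{r^2+s^2}2\Bigr)^{-1/2}.\]
Apply the strict convexity of $\xi\mapsto\xi^{-1/2}$ at the points
$(r/\te)^2$ and $(s/\te')^2$, with weights $\te^2/2$ and $\te'^2/2$. This
shows that $\Delta_\te\ge0$, with equality only if $r/\te=s/\te'$. Also
$\te+\te'\le2$, with equality only if $\te=\te'=1$.

\begin{proposition}\label{convex}
Let $d\ge N-1$. Let $f$ and $g$ be concatenations of minimizers from $0$ to
$p$, with durations $T,T'$ and actions at most $\Lambda$. Put
$Q=(\frac12(T^2+T'^2))^{1/2}$, $\te=T/Q$ and $\te'=T'/Q$. Then
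\begin{multline}\label{stab}
\frac\Lambda4(2-\te-\te')+\int_0^Q\sum_{i<j}m_im_j
\Delta_\te\bigl(r_{ij}(f(\te t)),r_{ij}(g(\te't))\bigr)dt\\
\le\Lambda-\phi(0,p).
\end{multline}
\end{proposition}
\begin{proof}
Consider $k(t)=2^{-1/2}(f(\te t),g(\te't))$, $t\in[0,Q]$, as a curve of
configurations in $\R^{2d}$. It joins $0$ to a configuration congruent to
$p$. By Lemma \ref{lift} and the $O(d)$ invariance of $\phi$, we have
$\phi(0,p)\le A(k)$.

Since $f$ and $g$ have zero energy, the kinetic and the potential part of
each action are at most $\Lambda/2$. So the kinetic part of $A(k)$ is at
most $\frac\Lambda4(\te+\te')$. The potential part is at most
$\frac\Lambda4(\te^2+\te'^2)=\frac\Lambda2$ minus the integral in
\eqref{stab}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{horo}(a) and \ref{main}(b)]
Let $\af,\be$ calibrate $h=\lim h_{p_n}$, with limit shapes $a,b$. Let
$f_n$ be a fixed minimizer from $0$ to $\af(1)$, followed by a minimizer
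from $\af(1)$ to $p_n$. Define $g_n$ in the same way from $\be$. Both
actions are at most $\Lambda_n=\phi(0,p_n)+C$, with $C$ independent of
$n$. Since $\Lambda_n\to\infty$, \eqref{stab} gives $\te_n,\te_n'\to1$.

By Proposition \ref{alt}(a), $f_n$ and $g_n$ converge locally uniformly to
curves $f$ and $g$, which for large $t$ are time translates of $\af$ and
$\be$. By \eqref{stab} and Fatou's lemma,
\[\int_0^\infty\Delta_1\bigl(r_{ij}(f(t)),r_{ij}(g(t))\bigr)dt<\infty .\]
The integrand is $t^{-2/3}\bigl(\Delta_1(r_{ij}(a),r_{ij}(b))+o(1)\bigr)$.
So $r_{ij}(a)=r_{ij}(b)$ for all $i,j$, which proves Theorem
\ref{horo}(a).

A ray $\ga$ calibrates $u_\ga$. So in Theorem \ref{main} we get
$U(b)=U(a)$, and item (a) gives $b=a$.
\end{proof}

\begin{lemma}\label{origin}
Let $d\ge N-1$, and let $f,g$ be minimizers from $0$ to $p$. They have the
same duration $T$, and $f(t)$ is congruent to $g(t)$ for all $t$. If
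$f(t_0)$ has rank $N-1$ and $g(t_0)=Rf(t_0)$ with $R\in O(d)$, then
$g=Rf$. If $p$ has rank $N-1$, the initial shape of $f$ is minimal.
\end{lemma}
\begin{proof}
The first assertion is \eqref{stab} with $\Lambda=\phi(0,p)$.

For the second, replace $f$ by $Rf$, so that $f(t_0)=g(t_0)=q$. Put
$v=\dot f(t_0)-\dot g(t_0)$. Differentiating $f^Tf=g^Tg$ shows that $q^Tv$
is antisymmetric. The angular momentum $\dot ff^T-f\dot f^T$ is constant,
and it is $O(t^{1/3})$ as $t\to0$ by Proposition \ref{shape}. So it
vanishes, as does that of $g$. Hence $vq^T$ is symmetric, and
\[\|vq^T\|^2=\tr\bigl((vq^T)^2\bigr)=\tr\bigl((q^Tv)^2\bigr)
=-\|q^Tv\|^2 .\]
Thus $vq^T=0$. As $q$ has rank $N-1$, we get $v=0$ and $f=g$.

Let $y$ be the profile of $f$ and $a$ its initial shape. The rows of $y$
solve the linear system
\[\zeta''+\tfrac13\zeta'=\zeta\bigl(\tfrac29-S(y(\tau))\bigr),\]
and they are bounded together with their derivatives as $\tau\to-\infty$.
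The coefficients converge. The characteristic exponents of the limit system
are the roots of $\xi^2+\frac13\xi=\frac29(1-\mu_k)$, where the $\mu_k$ are
the eigenvalues of $\frac92S(a)$. There is one root with $\re\xi\ge0$ if
$\mu_k\le1$, and none if $\mu_k>1$. Multiply solutions by $e^{\ep\tau}$
with $\ep>0$ small, and use the roughness of exponential dichotomies
\cite{Co}. It follows that the bounded solutions form a space of dimension
at most $\#\{k:\mu_k\le1\}$.

If $p$ has rank $N-1$, the rows of $y$ span a space of dimension $N-1$.
Hence $\mu(a)\le1$, and $a$ is minimal by \eqref{tangent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{horo}(b)]
By Lemma \ref{origin} with $t_0=T$ and $R$ the identity, $K(p)=\{a\}$ with
$a$ minimal. With $M=\sum m_i$ we have
$W=\sum_{i<j}m_im_j\bigl(r_{ij}^{-1}+r_{ij}^2/(9M)\bigr)$, so $a$ is a
regular simplex.

The sequence $h_{p_n}$ is equicontinuous and vanishes at $0$. Let $h$ be
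any of its limit points. By Proposition \ref{alt}(b), every calibrating
curve of $h$ has limit shape $a$. Lemma \ref{minimal} and $h(0)=0$ give
$h=u_a$.
\end{proof}

\subsection{Four bodies in the plane}

We first determine, for any $N$ and $d$, when the conclusion of \cite{PS}
holds for a homothetic ray.

\begin{proposition}\label{criterion}
Let $\ga_a$ be a ray. If $\ga_a$ is the only calibrating curve of $u_a$
starting at $0$, then every calibrating curve has limit shape $a$.
Otherwise there is a central configuration $b$ with $U(b)<U(a)$ such that
$\ga_b(1+\cdot)$ is the only calibrating curve starting at $b$.
\end{proposition}
\begin{proof}
By Theorem \ref{A}, $u_a(\lam x)=\lam^{1/2}u_a(x)$. So if $\si$ calibrates
$u_a$, then so do the curves $\si^\lam$ and their limits. Thus $\ga_b$
calibrates $u_a$ if $b$ is the limit shape of $\si$, or its initial shape
when $\si(0)=0$. This gives the first assertion.

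Let $\si\ne\ga_a$ calibrate $u_a$, with $\si(0)=0$, initial shape $b$ and
limit shape $b'$. The monotonicity of $E$ and Theorem \ref{main}(a) give
$U(b)\le U(b')\le U(a)$. If $U(b)=U(a)$, then the profile of $\si$ is
constant and $b'=a$, so $\si=\ga_a$. Hence $U(b)<U(a)$. Finally,
$\ga_b|_{[0,1]}$ followed by any calibrating curve from $b$ is a ray, so it
is $\ga_b$.
\end{proof}

Identify $\R^2$ with $\mathbb C$ and let $\om=e^{2\pi i/3}$. For the masses
$1,1,1,m$ put
\[\hat a=(1,\om,\om^2,0),\quad\ka_0=\frac1{\sqrt3},\quad\ka=m+\ka_0,\quad
\rho=\Bigl(\frac{9\ka}2\Bigr)^{1/3},\quad\nu=\frac{3m}{m+3}.\]
Then $\nabla U(\hat a)=-\ka\hat a$, so $a_m=\rho\hat a$ is a central
configuration with our scaling. Write $J_m$ and $V_m$ for $J_{a_m}$ and
$V_{a_m}$.

\begin{lemma}\label{family}
\begin{enumerate}[(a)]
\item For $m\ge19$, $\ga_{a_m}$ is a ray.
\item For every $m>0$, the Hessian $D^2V_m(0)$ is positive definite.
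\item For small $m>0$, $\ga_{a_m}$ is not a ray.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The eigenvalues of $S(\hat a)$ are $\ka,\ka$ and $m+3$. The last one
belongs to the displacement of the center relative to the triangle. So
$\mu(a_m)=(m+3)/\ka$, which is at most $9/8$ for $m\ge19$. Apply
Proposition \ref{hardy}.

(b) We have $\rho^3D^2V_m(0)=D^2U(\hat a)+\frac98\ka\|\cdot\|^2$. Write the
displacement of the vertex $\om^j$ relative to the central body as
$\xi+\zeta\om^j+\chi\om^{-j}$. Its squared norm is
$\nu|\xi|^2+3|\zeta|^2+3|\chi|^2$. The Hessian of $1/|q|$ at $q=re^{i\te}$
is
\[z\mapsto r^{-3}\bigl(\tfrac12|z|^2+\tfrac32\re(e^{-2i\te}z^2)\bigr).\]
Summing over the six pairs, we find that $D^2U(\hat a)$ is the form
\[3\ka\bigl(2(\re\zeta)^2-(\im\zeta)^2\bigr)+\tfrac32m|\xi|^2
+\tfrac32\ka|\chi|^2+9m\re(\xi\chi).\]
After adding $\frac98\ka\|\cdot\|^2$, the part in $\zeta$ is positive
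definite. The part in $(\xi,\chi)$ is positive definite if
$\frac{39}8\ka\,(\frac32m+\frac98\ka\nu)>\frac{81}4m^2$, that is, if
\[25m^2-(276-286\ka_0)m+39+156\ka_0>0 .\]
The left side exceeds $25m^2-111m+129$, which has no real root.

(c) Keep the triangle rigid, and put the fourth body at the point
$-\rho\,r(\tau)$ relative to the center of the triangle. Here $r=3/2$ for
$\tau\le-9/2$, $r=-\tau/3$ on $[-9/2,0]$, and $r=0$ for $\tau\ge0$. For the
resulting $z\in\cH$ we have $\frac12\|z'\|^2=\ka\nu/(4\rho)$ on $[-9/2,0]$,
and
\[\rho\bigl(W(a_m+z)-W(a_m)\bigr)=\frac{\ka\nu}2r^2
+m\Bigl(\frac1{1+r}+\frac2{\sqrt{1-r+r^2}}-3\Bigr).\]
As $m\to0$ we have $\nu/m\to1$, so $\rho J_m(z)/(3m)$ tends to
\[j=\frac{\ka_0}4(1-e^{-3/2})+\int_0^{3/2}e^{-r}G(r)\,dr+e^{-3/2}G(3/2),\]
where
\[G(r)=\frac{\ka_0}2r^2+\frac1{1+r}+\frac2{\sqrt{1-r+r^2}}-3 .\]
Direct evaluation gives $G(k/4)\le\ell_k$, with
\[\begin{array}{c|ccccccc}
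k&0&1&2&3&4&5&6\\\hline
\ell_k&0&0.037&0.049&-0.047&-0.211&-0.358&-0.438
\end{array}\]
Moreover $G''\ge\ka_0-2(3/4)^{-3/2}>-2.6$. So $G\le\ell+2.6/128$ on
$[0,3/2]$, where $\ell$ is the piecewise affine function with
$\ell(k/4)=\ell_k$. Integrating by parts,
\begin{multline*}
\int_0^{3/2}e^{-r}\ell\,dr+e^{-3/2}\ell_6\\
=4(1-e^{-1/4})\sum_{k=0}^5e^{-k/4}(\ell_{k+1}-\ell_k)<-0.147 .
\end{multline*}
The first term of $j$ is less than $0.113$, and the interpolation error
contributes at most $\frac{2.6}{128}(1-e^{-3/2})<0.016$. Hence $j<-0.018$,
and Proposition \ref{hardy} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
We regard configurations modulo translations, so that $X$ does not depend
on $m$. The norm is then given by $\|x\|^2=M^{-1}\sum m_im_jr_{ij}^2$, with
$M=m+3$, and it depends continuously on $m$.

Let $O$ be the set of $m>0$ for which $\ga_{a_m}$ is not a ray. Suppose
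that $\hat z\in\cH$ vanishes for large $\tau$. Then $J_m(\rho\hat z)$ is a
linear combination of finitely many integrals independent of $m$, with
positive coefficients that are continuous in $m$. By Proposition
\ref{hardy}, $O$ is open. By Lemma \ref{family}, $m_*=\sup O$ lies in
$(0,19]$. As $m_*\notin O$, the motion $\ga_{a_{m_*}}$ is a ray and
$J_{m_*}\ge0$.

Take $m_n\to m_*$ and $z_n\in\cH$ with $J_{m_n}(z_n)<0$. By Lemma
\ref{family}(b) there are $\ep,c,C>0$ such that, for $m$ near $m_*$,
\[V_m(z)\ge c\|z\|^2\ \text{ if }\|z\|\le\ep,\qquad
V_m(z)\ge c\|z\|^2-C\ \text{ for all }z .\]
By \eqref{J}, $\|z_n\|$ exceeds $\ep$ somewhere, while $z_n(\tau)\to0$ as
$\tau\to\infty$. A translation in $\tau$ multiplies $J_m$ by a positive
constant. So we may assume that $\|z_n(0)\|=\ep$ and that $\|z_n\|\le\ep$
on $[0,\infty)$. Then $w_n=e^{\tau/6}z_n$ satisfies
\[0>J_{m_n}(z_n)\ge\int_\R\Bigl(\frac12\|w_n'\|^2+c\|w_n\|^2\Bigr)d\tau-3C .\]
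A subsequence of $w_n$ converges weakly in $H^1$, and locally uniformly, to
$e^{\tau/6}z$ with $z\in\cH$ and $\|z(0)\|=\ep$. The functions
$e^{\tau/3}V_{m_n}(z_n)$ are nonnegative for $\tau\ge0$, and at least
$-Ce^{\tau/3}$ for $\tau<0$. Fatou's lemma and weak lower semicontinuity
give $J_{m_*}(z)\le0$. Hence $J_{m_*}(z)=0$.

By Proposition \ref{hardy}, the curve with profile $a_{m_*}+z$ starts at
$0$ and calibrates $u_{a_{m_*}}$. It is different from $\ga_{a_{m_*}}$, so
Proposition \ref{criterion} completes the proof.
\end{proof}

\subsection{Three bodies in the plane}

\begin{proof}[Proof of Theorem \ref{sphere}]
\emph{The set $\Sigma$.} Let $a$ be minimal, and let $\ga_b$ be a ray with
$b\ne a$. Then $u_a(b)<\phi(0,b)$. Otherwise $\ga_b$ would calibrate $u_a$
by homogeneity, contrary to Theorem \ref{main}(a). Hence, for
$h=\max(u_{a_+}+c_+,u_{a_-}+c_-)$,
\begin{equation}\label{trace}
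\lim_{t\to\infty}\bigl[h(\ga_b(t))-\phi(0,\ga_b(t))\bigr]=
\begin{cases}c_\pm&\text{if }b=a_\pm,\\-\infty&\text{otherwise.}\end{cases}
\end{equation}
So $h$ determines $c_\pm$, and it determines $a_\pm$ when $c_\pm>-\infty$.
Since $u_{Ra}=u_a\circ R^{-1}$ for $R\in O(2)$, the function $h$ depends
continuously on $(a_\pm,c_\pm)$. Thus $\Sigma$ is homeomorphic to the join
of the circles $C_+$ and $C_-$, which is $S^3$.

Outside the spiraling range, some Euler configuration $b$ has
$\mu(b)\le9/8$. Then $\ga_b$ is a ray by Proposition \ref{hardy}, and
$u_b\notin\Sigma$ by \eqref{trace}.

From now on the masses are in the spiraling range. By
\cite[Theorem 1]{MMS}, the limit shape of every ray lies in $C_+\cup C_-$.
Lemma \ref{minimal} then gives the assertion on Busemann functions. By
Proposition \ref{shape}, all initial shapes lie in $C_+\cup C_-$ as well.

\emph{Every horofunction is in $\Sigma$.} A minimizer from $0$ to $p$ has
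rank $2$ for small $t>0$. By Lemma \ref{origin}, the other minimizers are
its images under the elements of $O(2)$ that fix $p$. So $K(p)$ is one
point if $p$ is not collinear. If $p$ is collinear, then $K(p)=\{a,Ra\}$,
where $R$ is the reflection in the line of $p$.

Every horofunction has a direction $p$, after passing to a subsequence. By
Proposition \ref{alt}(b) and Lemma \ref{minimal}, it has the form
\begin{equation}\label{form}
\max_{a\in K(p)}(u_a+c_a),\qquad\max_{a\in K(p)}c_a=0 .
\end{equation}
So it belongs to $\Sigma$.

\emph{The graph of $K$ is closed.} Let $p_n\to p\ne0$, $a_n\in K(p_n)$ and
$a_n\to a$. Along a subsequence, the corresponding minimizers converge to a
minimizer from $0$ to $p$, with some initial shape $a'$. Their profiles
$y_n$ satisfy $(y_n,y_n')(s_n')\to(a',0)$ if $s_n'\to-\infty$ slowly
enough. They also satisfy $(y_n,y_n')(s_n)\to(a,0)$ for suitable
$s_n<s_n'$. As $U(a)=U(a')$, Lemma \ref{trap}(b) gives $a=a'\in K(p)$.

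\emph{Every element of $\Sigma$ is a horofunction.} Given $a_\pm\in C_\pm$,
there is a reflection $R$ with $Ra_+=a_-$. The configurations of norm one
on the axis of $R$ form a circle. For $p$ in this circle, $K(p)\cap C_+$ is
a single point $k(p)$. The map $k$ is continuous, because the graph of $K$
is closed, and $k(-p)=-k(p)$. An odd map between circles has odd degree, so
it is onto. Hence $K(p)=\{a_+,a_-\}$ for some $p$ with $Rp=p$.

Take noncollinear $p_n\to p$, with $K(p_n)=\{a_n\}$. After passing to a
subsequence, and replacing $p_n$ by $Rp_n$ if necessary, we have
$a_n\to a_+$. By Theorem \ref{horo}(b), if $\lam_n\to\infty$ fast enough,
then
\[h_{\lam_np_n}\to u_{a_+},\qquad h_{\lam_nRp_n}\to u_{a_-}.\]
Let $\Gamma_n$ be the set of functions $h_q$ with $q$ in the segment
$[\lam_np_n,\lam_nRp_n]$. These are connected subsets of the compact
metrizable space of dominated functions that vanish at $0$. Their endpoints
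converge, so the set $\Gamma$ of limit points of the $\Gamma_n$ is
connected.

Every element of $\Gamma$ is a horofunction with direction $p$. By
\eqref{form}, $\Gamma$ is contained in the arc of $\Sigma$ obtained by
fixing $a_\pm$ and varying $c_\pm$. It contains both ends $u_{a_\pm}$ of
this arc, so it is the whole arc.
\end{proof}

\end{document}
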